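\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title{An exact multifractal dimension and a sum rule for the exponent $\eta$
at the Anderson transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a wave emitted at the center of a disordered sample of size $L$
leaves it through a graded absorbing surface. For the nearest-neighbor Anderson
model with an arbitrarily small Cauchy component in the disorder, we derive an
exact sum rule that expresses the bulk multifractal exponents, among them
$\eta=d-D_2$, through the inverse participation ratio of the outgoing flux. We
then prove that this flux has correlation dimension exactly one, in $d=3$ and in
every other dimension, at any mobility edge where the typical local density of
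states vanishes. The latter condition is shown to hold if the critical
conductance is finite. The exponent $\eta$ is the amplitude of the resulting
$1/L$ law. We also prove one of the two inequalities contained in dynamical
scaling for low moments of the local density of states.
\end{abstract}
\maketitle

\section{Introduction}

Electronic states at a mobility edge are multifractal \cite{Weg80,EM08}. In an
open sample of size $L$, the moments of the local density of states (LDOS)
$\rho_L$ behave as
\begin{equation}\label{Delta}
\av{\rho_L^q}\sim L^{-\Delta_q},\qquad \Delta_q=(q-1)(D_q-d),
\end{equation}
where the brackets denote the disorder average. The exponent
$\eta=-\Delta_2=d-D_2$ also governs anomalous diffusion \cite{CD88}. Brandes,
Huckestein and Schweitzer \cite{BHS} tested this connection in $d=3$ and found
$\eta\approx1.3$. From a scaling form of the diffusion function they obtained the
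exponent $\mu=\eta/d$ of the energy correlations and the exponent $\delta=D_2/d$
of the return probability.

Later simulations give $\eta\approx1.76$ \cite{RVSR}. The symmetry
$\Delta_q=\Delta_{1-q}$ has been found \cite{MFME}. The dynamical relations have
been extended to all $q$ \cite{HK97} and checked perturbatively for critical
random matrices \cite{KOYC}. Surfaces carry their own exponents \cite{Sub06}. In
two dimensions some of these are known exactly, at the spin quantum Hall
transition \cite{Sub06} and, assuming conformal invariance, for mean conductances
at absorbing boundaries \cite{BGL}. In $d=3$ we know of no exact value of a
multifractal dimension apart from those fixed by normalization and symmetry.
Anderson criticality at other than ordinary surfaces is largely open \cite{FG26}.

In this work we obtain such a value. Let $p_y$ be the fraction of the flux from a
source at the origin that is absorbed at the site $y$ of a contact enclosing the
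sample. We define the inverse participation ratio of this \emph{exit
distribution}, and its correlation dimension, by
\begin{equation}\label{Dex}
\hat I_q(L)=\frac{\av{\rho_L^q\sum_yp_y^2}}{\av{\rho_L^q}},\qquad
D^{\rm ex}_q=\sup\Big\{a:\int_1^\infty L^{a-1}\hat I_q(L)\,dL<\infty\Big\}.
\end{equation}
The index $q$ only specifies the weight given to a sample. A power law
$\hat I_q\sim L^{-D}$ gives $D_q^{\rm ex}=D$, and a flux spread evenly over the
surface has $D=d-1$. The contact has a skin of depth $1/\sigma$, with $\sigma>0$
arbitrary (Sec.~\ref{sec:sum}). The part $I_q$ of $\hat I_q$ that comes from the
skin satisfies $I_q\le\hat I_q\le CI_q$. We prove three statements.

(A) For every energy, disorder strength, size $L$ and real $q$,
\begin{equation}\label{sumrule}
\ln\frac{\av{\rho_L^q}}{\av{\rho_0^q}}=\frac{\sigma}{2}\,q(q-1)\int_0^LI_q(r)\,dr .
\end{equation}
Whenever the exponent $\eta$ exists, it is therefore given by
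\begin{equation}\label{eta}
\eta=\lim_{L\to\infty}\frac{\sigma}{\ln L}\int_0^LI_2(r)\,dr .
\end{equation}

(B) Let $0<s<1$. At every energy that is not localized and at which $\rho_L\to0$,
\begin{equation}\label{one}
D_s^{\rm ex}=1 .
\end{equation}
No scaling form is assumed. If the energy is not localized and the conductance
stays finite, which is the starting point of Ref.~\cite{BHS}, then $\rho_L\to0$
follows, $\eta>0$, and for all large $L$
\begin{equation}\label{twosided}
\frac cL\le\frac1{4L}\int_L^{5L}\hat I_s(r)\,dr\le\frac{C\ln L}{L}.
\end{equation}

(C) Let $0<s<1/2$, and let $\varrho_\gamma$ be the LDOS of the infinite system
with level broadening $\gamma\le1/2$. Then, for $\Delta\ge0$,
\begin{equation}\label{dyn}
\av{\rho_L^s}\le CL^{-\Delta}\ \ (L\ge1)\quad\Longrightarrow\quad
\av{\varrho_\gamma^s}\le C'\gamma^{\min(\Delta/d,\,s)}\ln(1/\gamma).
\end{equation}

Our tools have several sources. Cauchy disorder is averaged by Lloyd's method
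\cite{Lloyd}. Its interpolation by complex Brownian motion was used by Sabot
\cite{Sabot} to compare the Lloyd model with the $\mathbb H^{2|2}$ model, and we
claim no novelty for the interpolation or its martingale property.
Equation~(\ref{sumrule}) is modeled on the relation between free energy and
replica overlap for directed polymers \cite{polymer}. The finite-size argument
adapts that of Aizenman, Schenker, Friedrich and Hundertmark \cite{ASFH}.

Section~\ref{sec:model} introduces the model. Statements (A), (B) and (C) are
proved in Secs.~\ref{sec:sum}, \ref{sec:crit} and \ref{sec:dyn}, respectively.

\section{Model and properties of the Green function}\label{sec:model}

\subsection{Hamiltonian}

We consider $H=K+U+v$ on $\mathbb Z^d$, $d\ge2$, where $K$ is nearest-neighbor
hopping of unit strength. The potentials $U_y$ are bounded and identically
distributed, the $v_y$ are Cauchy distributed with half-width $w>0$, and all are
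independent. The case $U=0$ is the Lloyd model. A box distribution for $U$ and
$w\to0$ gives the model of Ref.~\cite{BHS}.

We write $|y|=\max_i|y_i|$ and $\Lambda_n=\{|y|\le n\}$, and call $\{|y|=n\}$
layer $n$. Throughout, $0<s<1$. The positive constants $c,C$ may depend on the
model, the energy $E$, $\sigma$ and the moment considered, but not on lengths or
on $\gamma$.

To open the system we replace $v_y$ by complex numbers $\zeta_y$ with
$w_y:=-\im\zeta_y\ge0$, and set
\begin{equation}
G=(K+U+\zeta-E-i\gamma)^{-1},\qquad \rho=\im G_{00},\qquad 0\le\gamma\le1 .
\end{equation}
Thus $\rho$ is $\pi$ times the LDOS at the origin. A site is \emph{solid} if
$\zeta_y=v_y$ and \emph{absorbing} if $\zeta_y=-iw$. Unless stated otherwise
$\gamma=0$, and then all but finitely many sites are absorbing. The matrix $G$ is
symmetric and obeys the Ward identity
\begin{equation}\label{ward}
\im G=G^\dagger\,{\rm diag}(\gamma+w_y)\,G .
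\end{equation}
At $\gamma=0$ the numbers $p_y=w_y|G_{0y}|^2/\rho$ therefore sum to one. They are
the exit distribution of Eq.~(\ref{Dex}).

The inverse $G$ exists also at $\gamma=0$. Indeed, the operator is a finite-rank
perturbation of an invertible one, so we need only exclude zero modes. A zero mode
vanishes on the absorbing sites and so has finite support. If $x$ is a point of
the support with largest first coordinate, the equation at $x+e_1$ fails. Using
both the largest and the smallest first coordinate, one sees in the same way that
$\im G_{yy}>0$.

If $S$ is absorbing and $\phi$ is supported on $S$, Eq.~(\ref{ward}) gives
$w\|(G\phi)_S\|^2\le\im\phi^\dagger G\phi\le\|\phi\|\,\|(G\phi)_S\|$. Hence
\begin{equation}\label{GSS}
\|G_{SS}\|\le1/w .
\end{equation}

We call the configuration with $\Lambda_n$ solid and all other sites absorbing the
\emph{abrupt cube}. Its quantities are $G^{(n)}$, $\rho^{(n)}$ and
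$m_s(n)=\av{(\rho^{(n)})^s}$.

\subsection{Averaging over the Cauchy potential}

As a function of one $\zeta_y$, every element of $G$ is a fractional linear
function, bounded on the closed lower half-plane. Its average over $v_y$ is thus
its value at $\zeta_y=-iw$ \cite{Lloyd}. We apply this one site at a time and use
Jensen's inequality and subharmonicity. This gives the following \emph{averaging
rule}:
\begin{quote}
Making solid sites absorbing leaves $\av\rho$ unchanged, does not decrease
$\av{\rho^s}$, and does not increase $\av{|G_{xy}|^{2s}}$.
\end{quote}
For $\gamma>0$ the rule extends to infinitely many sites by strong resolvent
convergence. When all sites are absorbing one has $c\le\rho\le1/w$. Therefore
$c\le\av\rho\le1/w$ always.

Next let $\tilde G$ arise from $G$ by making finitely many absorbing sites solid.
Let $A$ be a finite set of sites that are absorbing for $G$. We claim that for
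$s<1/2$ and any site $x$,
\begin{equation}\label{frac}
\Big\langle\Big(\sum_{y\in A}|\tilde G_{yx}|^2\Big)^s\Big\rangle
\le C\,\big(|A|\,\im G_{xx}\big)^s ,
\end{equation}
where only the new $v$'s are averaged. Bounds of this type appear in
Ref.~\cite{AENSS}.

For a real vector $\chi$, the function $F=\chi^T(\tilde G-\re G)\chi$ has
$\im F\ge0$. So $\cos(\pi s)|F|^{2s}\le\re(-iF)^{2s}$, and the right side is
harmonic in each potential. It follows that
$\av{|F|^{2s}}\le C(\chi^T\im G\,\chi)^{2s}$. Take $\chi=a\phi\pm\delta_x/a$ with
$\phi$ real and supported on $A$, subtract the two forms, and optimize over $a>0$.
By Eqs.~(\ref{ward}) and (\ref{GSS}), $\phi^T\im G\,\phi\le\|\phi\|^2/w$ and
$|\phi^TG\delta_x|^2\le\|\phi\|^2\im G_{xx}/w$. We obtain
\[
\av{|\phi^T\tilde G\delta_x|^{2s}}\le C(\|\phi\|^2\,\im G_{xx})^s .
\]
Choosing random signs for the entries of $\phi$ and using Khintchine's inequality
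proves Eq.~(\ref{frac}). In particular, if $x$ and $y$ are both absorbing for $G$,
\begin{equation}\label{apriori}
\av{|\tilde G_{xy}|^{2s}}\le C,\qquad s<1/2 .
\end{equation}

\subsection{Screening by two absorbing layers}

Let $S$ consist of layers $n+1$ and $n+2$, both absorbing. Let $T$ be the hopping
between them, so that $\|T\|\le2d$. Let $G^{\rm c}$ be the Green function with $T$
removed; it exists for the same reason as $G$. We put
$f(x)=\|(G^{\rm c}\delta_x)_S\|$. This number depends only on the potentials on
the side of the cut that contains $x$. The resolvent identities
$G=G^{\rm c}-GTG^{\rm c}$ and $G^{\rm c}=G+G^{\rm c}TG$, with Eq.~(\ref{GSS}), give
\begin{equation}\label{screen}
\kappa^{-1}f(x)\le\|(G\delta_x)_S\|\le\kappa f(x),\qquad\kappa=1+2d/w .
\end{equation}
Suppose now that $\Lambda_n$ is solid and $\gamma=0$, and put $\psi=G\delta_0$.
Multiply the equation for $\psi$ by $\bar\psi$, sum over $\Lambda_{n+1}$ and take
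the imaginary part. This shows that $\rho$ is the flux absorbed in layer $n+1$
plus the current through $T$. Hence
\begin{equation}\label{current}
w\|\psi_S\|^2\le\rho\le(w+2d)\|\psi_S\|^2 .
\end{equation}

\section{Relation between the exponent $\eta$ and the exit distribution}
\label{sec:sum}

\subsection{The graded contact}

For each site we take two independent Brownian motions $\beta_y,\beta_y'$ and
define
\begin{equation}
Z_y(0)=-iw,\qquad dZ_y=w_y(t)\,(d\beta_y-i\,d\beta_y'),\qquad
w_y(t)=w\,e^{\beta_y'(t)-t/2}.
\end{equation}
This is a time-changed planar Brownian motion with $\im Z_y=-w_y$, and it
converges to its exit point on the real axis. That point is Cauchy distributed
with half-width $w$, and we identify it with $v_y$. Given $Z_y(t)$, the variable
$v_y-\re Z_y(t)$ is Cauchy distributed with half-width $w_y(t)$. Moreover,
\begin{equation}\label{wmom}
\av{w_y(t)^a}=w^ae^{-a(1-a)t/2}.
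\end{equation}
Bounded analytic functions of $Z_y$ are martingales. The averaging rule therefore
also holds when sites are put back to earlier times $t$.

The \emph{sample of size} $L\ge0$ has $\zeta_y=Z_y(\sigma(L-|y|))$ for $|y|\le L$,
and all other sites are absorbing. Its potential is the real potential of $H$ up
to terms that die out exponentially with the depth below the surface. We write
$\rho_L$ for its LDOS and define
\begin{equation}
M_q(L)=\av{\rho_L^q},\qquad P=\sum_{|y|\le L}p_y^2\le1,\qquad
I_q(L)=\av{\rho_L^qP}/M_q(L).
\end{equation}
We take Eq.~(\ref{Delta}) for this sample as the definition of $\Delta_q$ and
$\eta$. Where a limit is not known to exist, lower bounds on exponents refer to
the lower limit.

\subsection{Derivation of the sum rule}

We regard $L$ as time. The function $G_{00}$ is analytic in the $\zeta_y$, and
$d\zeta_y\,d\zeta_{y'}=0$ for all $y,y'$. It\^o's formula therefore has no
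second-order term:
\begin{equation}
dG_{00}=-\sum_{|y|\le L}G_{0y}^2\,d\zeta_y .
\end{equation}
Here the symmetry $G_{y0}=G_{0y}$ was used. Thus $\rho_L$ is a local martingale
with quadratic variation
\begin{equation}\label{qv}
(d\rho_L)^2=\sigma\sum_{|y|\le L}w_y^2|G_{0y}|^4\,dL=\sigma\rho_L^2P\,dL .
\end{equation}
Since $P\le1$ and $c\le\rho_0\le1/w$, it is an exponential martingale with finite
moments of all real orders. Applying It\^o's formula to $\rho_L^q$ gives
$dM_q/dL=\frac\sigma2q(q-1)\av{\rho_L^qP}$, which is Eq.~(\ref{sumrule}). The case
$q=2$ yields Eq.~(\ref{eta}).

Applying it to $\ln\rho_L$ gives the typical exponent $\alpha_0$, defined by
$\av{\ln\rho_L}\simeq-(\alpha_0-d)\ln L$:
\begin{equation}\label{alpha0}
\alpha_0-d=\lim_{L\to\infty}\frac{\sigma}{2\ln L}\int_0^LI_0(r)\,dr .
\end{equation}

\subsection{Flux absorbed outside the skin}

We now show that
\begin{equation}\label{total}
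I_q\le\hat I_q\le CI_q .
\end{equation}
Let $n=\lfloor L\rfloor$. Outside $\Lambda_n$, the wave $\psi=G\delta_0$ solves an
equation with uniform absorption $w$ and with sources given by its values on layer
$n$. By the Combes--Thomas estimate \cite{CT}, the resolvent of that equation is
bounded by $(2/w)e^{-c|x-y|}$. It is thus bounded on $\ell^4$, and
\[
\sum_{|y|>n}|\psi_y|^4\le C\sum_{|y|=n}|\psi_y|^4 .
\]
It remains to show that $\av F\le C\av{w_y^2F}$ for
$F=\rho^{q-2}|\psi_y|^4$ and $|y|=n$.

Fix all potentials except $\zeta_y$. Let $h$ be the hyperbolic distance from
$\zeta_y$ to $-iw$. Both $G_{00}$ and $G_{yy}$ are analytic maps of $\zeta_y$ into
the upper half-plane, and the ratio $\psi_y/G_{yy}$ does not depend on $\zeta_y$.
By the Schwarz--Pick lemma, each of $\rho$, $|\psi_y|$ and $w_y$ differs from its
value at $-iw$ by a factor of at most $e^h$. With $k=|q-2|+6$ we get
\[
\av F\le\av{e^{kh}}F(-iw)\le\av{e^{kh}}^2\av{(w_y/w)^2F}.
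\]
The site $y$ has run for a time less than $\sigma$, so $\av{e^{kh}}\le C$. This
proves Eq.~(\ref{total}).

\subsection{Thickness of the contact}

The next two estimates show that the contact acts as a surface. The first is
\begin{equation}\label{depth}
\av{\rho_L^s\,p_y}\le Ce^{-c|L-|y||}.
\end{equation}
For $|y|>L$ it follows from the Combes--Thomas estimate, with sources on the first
absorbing layer. For $|y|\le L$ put $J_y=w_y|G_{0y}|^2$ and $u=\min(s,1-s)/4$. Then
$\rho^sp_y\le\rho^{s-u}J_y^u$, and H\"older's inequality gives
\[
\av{\rho^sp_y}\le\av\rho^{s-u}\av{J_y^{1/4}}^{4u},\qquad
\av{J_y^{1/4}}\le\av{w_y^{3/4}}^{1/3}\av{|G_{0y}|^{3/4}}^{2/3}.
\]
Equations~(\ref{wmom}) and (\ref{apriori}) and the averaging rule complete the
proof. Whenever $M_s$ decays no faster than a power, the flux is thus absorbed
within a distance $O(\ln L)$ of the surface.

The second estimate compares the sample with the abrupt cube:
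\begin{equation}\label{compare}
m_s(\lfloor L\rfloor)\le M_s(L),\qquad M_s(2n)\le m_s(n)+Ce^{-cn}.
\end{equation}
The first inequality is the averaging rule. For the second, take $L=2n$ and make
all sites outside $\Lambda_n$ absorbing. This does not decrease $\av{\rho^s}$. Call
the resulting LDOS $\rho'$. By Eq.~(\ref{wmom}),
$\av{|\zeta_y-v_y|^{1/2}}\le Ce^{-\sigma n/8}$ in $\Lambda_n$. We combine this with
Eq.~(\ref{apriori}) and Markov's inequality. Outside an event of probability
$Ce^{-cn}$,
\[
|\zeta_y-v_y|\le e^{-\sigma n/8},\qquad |G^{(n)}_{xy}|\le e^{\sigma n/40}
\qquad(x,y\in\Lambda_n).
\]
For large $n$ the Neumann series then gives $|\rho'-\rho^{(n)}|\le Ce^{-cn}$. The
exceptional event contributes at most $\av{\rho'}^s(Ce^{-cn})^{1-s}$ to
$\av{\rho'^s}$. This proves Eq.~(\ref{compare}). In particular, a finite exponent
$\Delta_s$ is the same for graded and abrupt contacts.

\section{The exit dimension at the critical point}\label{sec:crit}

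We call $E$ \emph{localized} if the infinite solid lattice obeys
$\av{|G_{0x}|^{2s}}\le Ce^{-c|x|}$ for some $s<1/2$, uniformly for energies near
$E$ and small $\gamma>0$. This is the Aizenman--Molchanov condition \cite{AM}.
Localized energies form an open set. A mobility edge is a boundary point of that
set, so it is not itself localized.

The positive martingale $\rho_L$ has an almost sure limit $\rho_\infty$, which is
the order parameter of the transition. We call $E$ \emph{metallic} if
$\rho_\infty>0$ with positive probability. We call $E$ \emph{critical} if it is
neither localized nor metallic. A mobility edge is thus critical precisely when
the order parameter vanishes there.

\subsection{Upper bound on the participation ratio}

We show that if $E$ is not localized, then
\begin{equation}\label{power}
m_s(n)\ge cn^{-C}\quad(n\ge1),\qquad\int_0^LI_s(r)\,dr\le C\ln L\quad(L\ge2).
\end{equation}

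Let $G$ belong to the infinite solid lattice, with $\gamma>0$. Let $S$ be layers
$n+1$ and $n+2$, and let $G^{\rm c}$ have $S$ absorbing and cut. The two operators
differ by $B=T+(v+iw)_S$, so
\[
G=G^{\rm c}-G^{\rm c}\,\mathcal T\,G^{\rm c},\qquad \mathcal T=B-BGB .
\]
For $|x|>n+2$ we have $G^{\rm c}_{0x}=0$, and therefore
\[
|G_{0x}|\le f(0)f(x)\sum_{a,b\in S}|\mathcal T_{ab}| .
\]
Each $\mathcal T_{ab}$ is a sum of boundedly many products of at most three
factors. Each factor has a bounded moment of order $3/4$ with respect to the $v$'s
on $S$, by Eq.~(\ref{apriori}). The average of $|\mathcal T_{ab}|^{1/4}$ over these
$v$'s is thus at most $C$.

The numbers $f(0)$ and $f(x)$ are independent of each other and of those $v$'s.
Equations~(\ref{screen}) and (\ref{ward}) give $f(0)^2\le C\rho^{(n)}$.
Equation~(\ref{screen}) and the averaging rule give
$\av{f(x)^{1/4}}\le C\sum_{y\in S}\av{|G_{yx}|^{1/4}}$. Since $|S|\le Cn^{d-1}$,
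\begin{equation}\label{iterate}
\av{|G_{0x}|^{1/4}}\le C_0\,n^{3(d-1)}\,m_{1/8}(n)\,
\max_{y\in S}\av{|G_{yx}|^{1/4}} .
\end{equation}
Here $m_{1/8}$ is taken at the same complex energy, and $C_0$ depends only on $d$
and $w$.

The function $m_{1/8}(n)$ is continuous in the complex energy down to the real
axis. Indeed, $\rho^{(n)}$ is continuous in each realization and
$\av{\rho^{(n)}}\le1/w$. Suppose that $C_0n^{3(d-1)}m_{1/8}(n)<1/2$ at $E$ for some
$n$. Then the same holds in a half-disc around $E$. Iterating Eq.~(\ref{iterate}),
with translation invariance and Eq.~(\ref{apriori}), shows that $E$ is localized.

At all other energies we therefore have $m_{1/8}(n)\ge cn^{-3(d-1)}$. H\"older's
inequality and $\av\rho\le1/w$ extend this to the first bound of
Eq.~(\ref{power}) for every $s$. The second bound follows from
Eqs.~(\ref{compare}) and (\ref{sumrule}).

\subsection{The value $D^{\rm ex}=1$}

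Since $\av{\rho_L}$ is bounded, $M_s(L)\to\av{\rho_\infty^s}$. By
Eq.~(\ref{sumrule}), the integral $\int_0^\infty I_s\,dr$ diverges if and only if
$\rho_\infty=0$ almost surely.

Let $E$ be critical. In view of Eq.~(\ref{total}), the integral in
Eq.~(\ref{Dex}) then diverges for $a\ge1$. For $a<1$, Eq.~(\ref{power}) bounds the
contribution of $2^j\le L\le2^{j+1}$ by $C(j+1)2^{-j(1-a)}$, so the integral
converges. This proves Eq.~(\ref{one}).

The same argument applies to the other weights if the bulk exponent exists. By
Eqs.~(\ref{sumrule}) and (\ref{alpha0}), $D^{\rm ex}_q=1$ whenever $\Delta_q$ is
finite and nonzero, and $D_0^{\rm ex}=1$ whenever $d<\alpha_0<\infty$.

At a localized energy, the averaging rule and Fatou's lemma give
$\av{|G^{(n)}_{0y}|^{2s}}\le Ce^{-c|y|}$ for some $s<1/2$. By Eqs.~(\ref{ward}) and
(\ref{compare}) and H\"older's inequality, $M_s$ then decays exponentially for
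every $s$. The three cases are compiled in Table~\ref{tab}.

\begin{table}[h]
\caption{\label{tab}Behavior of the exit distribution for $0<s<1$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Energy & $\int_0^L\hat I_s\,dr$ & $D_s^{\rm ex}$\\ \hline
metallic & bounded & $\ge1$\\
critical & unbounded, at most $C\ln L$ & $1$\\
localized & of order $L$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Finite critical conductance}

Let the shell $n<|y|\le2n$ be solid and all other sites absorbing. Its Landauer
conductance is
\begin{equation}
g(n)=4w^2\sum_{|x|\le n}\ \sum_{|b|>2n}|G_{xb}|^2 .
\end{equation}
We put $r(n)=\av{1/(1+g(n))}$ and say that the conductance \emph{stays finite} if
$\liminf r(n)>0$. This holds, for example, if $\av{g(n)}$ is bounded. We show that
at every energy
\begin{equation}\label{gbound}
m_s(2n)\le[1-c\,r(n)]\,m_s(n-2),\qquad n\ge3 .
\end{equation}

Start from the abrupt cube $\Lambda_{2n}$ and make the set $S$ of layers $n-1$ and
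$n$ absorbing. Then let $\zeta_y=Z_y(t)$ on $S$, with $t$ running from $0$ to
$\infty$, and keep all other potentials fixed. Let $X=\{|b|>2n\}$. For $y\in S$
define
\[
J_y=w_y|G_{0y}|^2,\qquad \ell_y=w_yw\sum_{b\in X}|G_{yb}|^2,\qquad
\theta=\sum_SJ_y,\qquad\Gamma=4\sum_S\ell_y .
\]
Thus $\theta$ is the flux absorbed in $S$, and $\Gamma$ is the transmission from
$S$ to $X$. As in Eq.~(\ref{qv}), $\rho$ is a martingale with
$(d\rho)^2=\sum J_y^2\,dt$.

We need two drifts. First, $\rho-\theta=w\sum_X|G_{0b}|^2$ is the squared norm of
an analytic vector function with derivatives $-\sqrt w\,G_{0y}G_{yb}$. Since
$|dZ_y|^2=2w_y^2dt$, the drift of $\theta$ is $-2\sum J_y\ell_y$.

Second, Eq.~(\ref{ward}) gives $\Gamma={\rm Tr}(1-R^\dagger R)$ with
$R=1+2iwG_{XX}$. The difference $R(t)-R(0)$ has finite rank and is analytic in the
potentials. Its derivative $-2iwG_{Xy}G_{yX}$ has squared Hilbert--Schmidt norm
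$4\ell_y^2/w_y^2$. The drift of $\Gamma$ is therefore $-8\sum\ell_y^2$. Because
$\Gamma\ge0$,
\begin{equation}\label{budget}
\Big\langle\int_0^\infty\sum_S\ell_y^2\,dt\Big\rangle\le\Gamma(0)/8 .
\end{equation}

Divide $\rho$, $\theta$ and $J_y$ by $\rho(0)$. Then
$\theta(0)\ge\theta_*:=w/(w+2d)$ by Eq.~(\ref{current}). Let $\tau$ be the first
time at which $\rho=2$, and set
\[
Q=\Big\langle\int_0^\tau\sum_SJ_y^2\,dt\Big\rangle=\av{(\rho(\tau)-1)^2}
\ge{\rm Prob}(\tau<\infty).
\]
We have $0\le\theta\le2$ up to time $\tau$, and $\theta(\infty)=0$. The drift of
$\theta$, the Cauchy--Schwarz inequality and Eq.~(\ref{budget}) give
\[
\theta_*\le\av{\theta(\tau)}+2\Big\langle\int_0^\tau\sum_SJ_y\ell_y\,dt\Big\rangle
\le2Q+\sqrt{Q\,\Gamma(0)/2}.
\]
Hence $Q\ge c/(1+\Gamma(0))$. The process $\rho^s$ is a supermartingale with drift
$-\frac12s(1-s)\rho^{s-2}\sum J_y^2$, and $\rho^{s-2}\ge1/4$ before $\tau$.
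Restoring the normalization, we find
\begin{equation}\label{step}
\av{\rho(\infty)^s}\le\rho(0)^s\Big[1-\frac{c}{1+\Gamma(0)}\Big].
\end{equation}

It remains to average over the other potentials. Put
$g^{\rm c}=4w^2\sum_Xf(b)^2$. By Eq.~(\ref{screen}),
$\Gamma(0)\le\kappa^2g^{\rm c}$ and $g^{\rm c}\le\kappa^2g(n)$. By
Eqs.~(\ref{screen}) and (\ref{current}), both $\rho(0)$ and $\rho^{(n-2)}$ lie
within constant factors of $f(0)^2$, which is independent of $g^{\rm c}$. So
\[
\av{\rho(0)^s/(1+\Gamma(0))}\ge c\,r(n)\,m_s(n-2).
\]
Finally, $\rho(\infty)=\rho^{(2n)}$, and $\av{\rho(0)^s}\le m_s(n-2)$ by the
averaging rule. Equation~(\ref{step}) now gives Eq.~(\ref{gbound}).

Suppose that $E$ is not localized and that the conductance stays finite.
Equations~(\ref{compare}), (\ref{power}) and (\ref{gbound}) give
$M_s(4n)\le(1-c)M_s(n-2)$ for large $n$. Taking $n=\lceil L\rceil+2$ in
Eq.~(\ref{sumrule}), we obtain $\int_L^{5L}I_s\,dr\ge c$. Together with
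Eqs.~(\ref{total}) and (\ref{power}) this proves Eq.~(\ref{twosided}).

It also shows that $M_s(L)\le CL^{-c}$, so that $\rho_\infty=0$. H\"older's
inequality in the form
\begin{equation}\label{holder}
\av\rho^{2-s}\le\av{\rho^s}\av{\rho^2}^{1-s}
\end{equation}
then gives $M_2(L)\ge cL^c$, that is, $\eta>0$. This completes the proof of (B).

\section{Critical dynamics}\label{sec:dyn}

Let $\varrho_\gamma=\im G_{00}$ in the infinite solid lattice. The moment
$\av{\varrho_\gamma^2}$ is the on-site two-particle correlation function of
Ref.~\cite{BHS}, smoothed over the energy scale $\gamma$. In the notation of that
paper, $\av{\varrho_\gamma^2}\sim\gamma^{-\mu}$ and $\delta=1-\mu$. Dynamical
scaling asserts that $\gamma$ acts like a sample size $\gamma^{-1/d}$, so that
$\av{\varrho_\gamma^q}\sim\gamma^{\Delta_q/d}$ \cite{CD88,HK97}.

Let $s<1/2$ and $N=2^k$. Let $G'$ and $G$ be the Green functions of the abrupt
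cube $\Lambda_N$ at $E+i\gamma$ and at $E$, with LDOS $\rho'$ and $\rho$. The
averaging rule gives $\av{\varrho_\gamma^s}\le\av{\rho'^s}$. From
$G'-G=i\gamma G'G$ and $\gamma\|G'\delta_0\|^2\le\rho'$ we get
$\rho'\le\rho+(\gamma\rho')^{1/2}\|G\delta_0\|$. Hence
\begin{equation}
\rho'\le2\rho+\gamma\sum_y|G_{0y}|^2 .
\end{equation}

We split the sum into three parts. The sites outside $\Lambda_N$ contribute
$\rho/w$. The sites with $|y|\le1$ are covered by Eq.~(\ref{apriori}). For each
shell $2^j<|y|\le2^{j+1}$ we apply Eq.~(\ref{frac}), with the abrupt cube
$\Lambda_{2^j}$ as the reference configuration. The result is
\begin{equation}\label{dyadic}
\av{\varrho_\gamma^s}\le C\Big[\gamma^s+m_s(2^k)
+\sum_{j=0}^{k-1}\big(\gamma\,2^{jd}\big)^sm_s(2^j)\Big].
\end{equation}
Choose $k$ with $2^{-d}<\gamma2^{kd}\le1$. If $m_s(n)\le M_s(n)\le Cn^{-\Delta}$,
every term is at most $C\gamma^{\min(\Delta/d,s)}$. This proves Eq.~(\ref{dyn}).

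By concavity, $\Delta_s\le(\alpha_0-d)s$. In $d=3$ simulations give
$\alpha_0\approx4.05$ \cite{RVSR}, so the minimum in Eq.~(\ref{dyn}) is then
$\Delta_s/d$. This is exactly the exponent predicted by dynamical scaling.
Equation~(\ref{holder}) further gives
\begin{equation}
\mu\ge\frac{\min(\Delta_s/d,\,s)}{1-s},\qquad0<s<1/2 .
\end{equation}
A finite critical conductance therefore implies $\mu>0$, that is, an anomalous
return exponent $\delta<1$.

\section{Conclusion}

The bulk exponents of the Anderson transition are determined by the way a wave
leaves the sample. At a critical energy the outgoing flux has correlation
dimension one. In $d=3$ it is thus multifractal on the two-dimensional surface,
with an exponent that is known exactly. The bulk exponents appear as amplitudes.
With the values of Ref.~\cite{RVSR}, Eqs.~(\ref{eta}) and (\ref{alpha0}) predict
$\sigma LI_2\approx1.76$ and $\sigma LI_0\approx2.1$ on logarithmic average.

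If one assumes in addition that the flux correlations along the surface decay as a
power of the distance, the box-counting argument of Ref.~\cite{BHS} gives their
exponent as
\begin{equation}
\eta^{\rm ex}=(d-1)-D^{\rm ex}=d-2 .
\end{equation}
The value $D^{\rm ex}=1$ also has a heuristic reading. The squared flux plays the
part of the operator that displaces the surface, whose dimension at a
symmetry-breaking boundary is $d$ \cite{BC87}. A similar sum rule is known for
diffusion-limited aggregation \cite{Halsey}.

The proofs have the following limits. They use the Cauchy component of the
disorder and, for the exit dimension, the graded contact. That the result extends
to other disorder and to abrupt contacts rests on universality, as does the usual
identification of the open-system exponents with those of closed-system
eigenstates. We have not proved that a mobility edge exists in this model, nor
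that the transition is continuous. What is proved is that at every mobility edge
either the order parameter is nonzero or $D_s^{\rm ex}=1$, and that the first case
requires an unbounded conductance. The numerical value of $\eta$ and the
inequality opposite to Eq.~(\ref{dyn}) remain open.

\end{document}
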